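\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{defn}[prop]{Definition}
\newtheorem*{mainresult}{Main Theorem}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Qa}{\mathbb Q^{alg}}
\newcommand{\eb}{\bar e}
\DeclareMathOperator{\td}{t.d.}

\title[Independent solutions of equations with iterated exponentials]
{Algebraic independence of the solutions of equations with iterated exponentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the algebraic relations among the solutions of an equation
\[ p(z,e^z,e^{e^z},\ldots)=0 \]
with complex coefficients and any number $k$ of iterations. Assuming Schanuel's Conjecture, the solutions outside a proper subvariety are generic, and we compute the transcendence degree of every finite set of them. For $k\ge2$ they are mutually independent unless $p$ has one of a few explicit forms. The same conclusions hold unconditionally for all but countably many non-composite equations with $k\geq2$. They also hold unconditionally for all equations with algebraic coefficients when $e$ is replaced by any base outside a countable set.
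\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the set of zeros of the entire function
\begin{equation}\label{function}
f(z)=p(z,e_1(z),\ldots,e_k(z)).
\end{equation}
Here $e_0(z)=z$ and $e_{i+1}(z)=E(e_i(z))$, where $E(z)=e^{\tau z}$ for a fixed $\tau\in\C^*$. The case of main interest is $\tau=1$. The polynomial $p\in\C[x_0,\ldots,x_k]$ will be \emph{admissible of order $k\ge1$}, that is, irreducible and depending on both $x_0$ and $x_k$. We write
\[
\eb(z)=(e_0(z),\ldots,e_k(z)),\qquad X=\{x\in\C\times(\C^*)^k: p(x)=0\},
\]
and we call the zeros of $f$ the \emph{solutions} of $p$. If $K$ is a field containing the coefficients of $p$, a solution $a$ is \emph{generic over $K$} when $\td_K(\eb(a))=k$. D'Aquino, Fornasiero and Terzo \cite{dft} proposed the following. (They measure genericity over $\Q$; for transcendental coefficients we read it over the field that these generate.)

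\medskip
\noindent{\bf Conjecture.} {\it For $\tau=1$, every admissible polynomial has a generic solution.}
\medskip

Their results depend on the following hypothesis.

\medskip
\noindent{\bf Schanuel's Conjecture (SC):} Let $\sigma(n)$ be the least value of
\[ \td_\Q(z_1,\ldots,z_n,e^{z_1},\ldots,e^{z_n}) \]
for $\Q$-linearly independent $z_1,\ldots,z_n\in\C$. Then $\sigma(n)\ge n$.
\medskip

Under (SC), the Conjecture is proved in \cite{dft} for algebraic coefficients and $k\le3$. The sequel \cite{dft2} covers algebraic coefficients and all $k$. These results concern one solution at a time. Our aim is to describe the solutions all together, for arbitrary coefficients, and to do without (SC) where we can.

Two kinds of polynomials behave differently from the rest. For $m=(m_0,\ldots,m_{k-1})\in\Z^k$ let
\[
\ell_m(x)=m_0x_0+\cdots+m_{k-1}x_{k-1},\qquad \mu_m(x)=x_1^{m_0}\cdots x_k^{m_{k-1}},
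\]
so that $E(\ell_m(\eb(z)))=\mu_m(\eb(z))$.
\begin{itemize}
\item $p$ is \emph{composite} if $k\ge2$ and, for some $m\neq0$, the functions $\ell_m$ and $\mu_m$ satisfy an irreducible relation $q(\ell_m,\mu_m)=0$ on $X$. We then put $u(z)=\ell_m(\eb(z))$. This function maps solutions of $p$ to solutions of $q$.
\item $p$ is \emph{binomial} if $k\geq2$ and a relation $(\ell_n+\beta)^N=\gamma\mu_m$ holds on $X$, with $n,m\in\Z^k$, $m_{k-1}\ne0$, $N\ge1$, $\beta\in\C$ and $\gamma\in\C^*$.
\end{itemize}
Let $\C_0$ be the countable field of exponentially algebraic numbers (see Section~\ref{tools}).

\begin{mainresult}
Let $p$ be admissible of order $k$, with coefficients in a finitely generated field $K\subseteq\C$. Assume one of the following:
\begin{enumerate}
\item[(i)] (SC) holds;
\item[(ii)] $\tau=1$, $k\ge2$, and $p$ is neither composite nor a constant multiple of a polynomial over $\C_0$;
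\item[(iii)] $\tau\notin\C_0$, and the coefficients of $p$ are algebraic, or more generally lie in $\C_0$.
\end{enumerate}
Then there is a Zariski closed set $Y\subsetneq X$ such that $Z=\{a\in\C:\eb(a)\in X\setminus Y\}$ has the following properties.
\begin{enumerate}
\item[(1)] Every $a\in Z$ is generic over $K$, and $\eb(Z)$ is Zariski dense in $X$.
\item[(2)] For every finite $S\subseteq Z$,
\[
\td_K(\eb(a):a\in S)=
\begin{cases}
k\,n(S)&\text{if $p$ is not composite,}\\
(k-1)\,n(S)+n'(S)&\text{if $p$ is composite.}
\end{cases}
\]
Here $n(S)$ is the number of distinct fields $K(\eb(a))^{alg}$, and $n'(S)$ is the number of distinct fields $K(u(a))^{alg}$, for $a\in S$.
\item[(3)] At most $\max(k,2)$ elements $a\in Z$ give the same field $K(\eb(a))^{alg}$. Distinct elements give distinct fields, unless
\begin{itemize}
\item $k=1$; or $k=2$ and $p$ is binomial; or
\item $k\in\{3,4\}$ and $X$ is given by $x_k^r=\gamma(x_0+\beta)^s$, with $r,s\in\Z\setminus\{0\}$; or
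\item $k\ge5$ and $X$ is given by $x_k=x_0+\beta$, with $E(\beta)=1$.
\end{itemize}
\end{enumerate}
\end{mainresult}

The main content is in (2) and (3). If $p$ is not composite and is not listed in (3), they say that \emph{all the numbers $e_i(a)$, for $a\in Z$ and $0\le i<k$, are algebraically independent over $K$}. Part (1) needs less than (SC): for any $p$ and $\tau$ it follows from the hypothesis
\begin{equation}\tag{$\mathrm W_k$}
\sup_n\big(\sigma(n)-(1-\tfrac1k)\,n\big)=\infty .
\end{equation}

The exceptions in the theorem do occur. For $k\ge2$ consider the equation $e_k(z)=z$. The fixed points of $E$ show that $Y$ cannot always be finite, and the cycles of length $k$ show that the bound in (3) is attained. For $\tau=1$, the map $a\mapsto e_1(a)-\pi i$ preserves the solutions of $(z+\pi i)e_3(z)=-1$, and $a\mapsto e_2(a)-\pi i$ preserves those of $(z+\pi i)e_4(z)=1$. So the threshold $k\ge5$ is sharp as well.

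Under a mild geometric condition only finitely many solutions have to be discarded. For $\tau=1$ and algebraic coefficients only $0$ has to be, and solutions of different equations are then independent too (Corollary~\ref{finite}). We also show that the set of all periodic points of $e^{\tau z}$ is algebraically independent: unconditionally if $\tau\notin\C_0$, and under (SC) if $\tau=1$ (Theorem~\ref{periodic}).

Our methods do not remove (SC) when $\tau=1$ and the coefficients are algebraic. Lawton \cite[Remark 1]{lawton} reports that a proof of (SC) was announced by OpenAI on December 12, 2026. We have not examined that proof and do not use it. If it is correct, then (i) always holds, and the Main Theorem applies to every admissible $p$ and every $\tau$.

\medskip

The interest in generic solutions goes back to Zilber \cite{zilber}, who conjectured an axiomatization of the complex exponential field. One of his axioms, \textbf{Strong Exponential Closure}, asks for solutions of suitable systems that are generic over any given finitely generated field. Kirby and Zilber \cite{kz} showed that genericity follows from existence, given (SC) and the conjecture on intersections with tori.

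For $k=1$ and under (SC), Marker \cite{marker} treated algebraic coefficients. He also proved that two nonzero solutions $z\ne\pm w$ are algebraically independent, which is the closest precedent for (2) and (3). Mantova \cite{mantova}, following work of G\"unayd\i n and Martin-Pizarro \cite{gmp}, obtained generic solutions for $k=1$ and arbitrary coefficients, by confining the other solutions to a finite-dimensional $\Q$-vector space. For general systems, Bays \cite{bays} has recently given a reduction to points with algebraic exponentials. Section~\ref{zeros} uses reductions of both kinds, together with the divisibility argument of \cite{dft}.

The idea of replacing (SC) by Ax's theorem over a countable field is taken from Kirby \cite{kirby}, Bays, Kirby and Wilkie \cite{bkw}, and Bays and Kirby \cite{bk}. Part (1) under (ii) or (iii) is close in spirit to the generic closedness results of \cite{bk}, and to their analogues for the $j$-function in \cite{aek,eterovic}. The predimension formalism of Section~\ref{generic} is that of \cite{zilber}.

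\section{The results of Masser and Ax}\label{tools}

Let $G_n=\C^n\times(\C^*)^n$. Solutions are supplied by the following form of a result of Masser.

\begin{thm}[{\cite[Proposition 2]{BM}, \cite[Lemma 2.10]{dft}}]\label{masser}
If an irreducible variety $W\subseteq G_n$ projects dominantly to $\C^n$, then $\{\bar z\in\C^n:(\bar z,e^{\bar z})\in W\}$ is Zariski dense in $\C^n$.
\end{thm}

For admissible $p$, the variety $X$ is irreducible of dimension $k$. Each of the tuples $(x_0,\ldots,x_{k-1})$ and $(x_1,\ldots,x_k)$ is algebraically independent on $X$. We use this fact throughout.

\begin{cor}\label{dense}
The points $\eb(a)$, for $a$ a solution of $p$, are Zariski dense in $X$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{masser} to $\{(\tau x_0,\ldots,\tau x_{k-1};x_1,\ldots,x_k):x\in X\}$.
\end{proof}

Let $\C_0$ be the set of complex numbers killed by every derivation $D$ of $\C$ that satisfies $De^z=e^zDz$ for all $z$. It is an algebraically closed field, and $z\in\C_0$ if and only if $e^z\in\C_0$. By \cite[Theorem 1.1]{kirby}, its elements are the coordinates of the nonsingular solutions of square systems of exponential polynomial equations over $\Z$. Hence $\C_0$ is countable.

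\begin{thm}[{Ax \cite{ax}; see \cite[Theorem 1.2]{kirby}}]\label{ax}
If $n\ge1$ and $z_1,\ldots,z_n\in\C$ are $\Q$-linearly independent modulo $\C_0$, then
\[ \td_{\C_0}(z_1,\ldots,z_n,e^{z_1},\ldots,e^{z_n})\ge n+1. \]
\end{thm}

\begin{defn}
A \emph{pair} $(\Lambda,F)$ consists of an algebraically closed field $F\subseteq\C$ and a $\Q$-vector space $\Lambda\subseteq F$ with $E(\Lambda)\subseteq F$. It is \emph{$k$-strong} if
\[ \td_F(z_1,\ldots,z_r,E(z_1),\ldots,E(z_r))\ge r \]
whenever $r\le k$ and $z_1,\ldots,z_r\in\C$ are $\Q$-linearly independent modulo $\Lambda$. It is \emph{strong} if it is $k$-strong for all $k$.

The pair has \emph{finite type} if $\dim_\Q\Lambda<\infty$. It has \emph{functional type} if $\Lambda$ contains $\tau^{-1}\C_0$ with finite codimension.
\end{defn}

\begin{lemma}\label{pairs}
Let $K\subseteq\C$ be a finitely generated field.
\begin{enumerate}
\item[(a)] There is a strong pair of functional type with $K\subseteq F$.
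\item[(b)] (SC) There is a strong pair of finite type with $K\subseteq F$.
\item[(c)] $(\mathrm W_k)$ There is a $k$-strong pair of finite type with $K\subseteq F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $C=A_0=\C_0$ in (a), and $C=\Q$, $A_0=0$ in (b) and (c). Let $A$ be spanned over $\Q$ by $A_0$, $\tau$ and a finite set of generators of $K$. Then $(\tau^{-1}A,\,C(A,e^A)^{alg})$ is a pair. If some $z_1,\ldots,z_r$ violate the required inequality, we add $\tau z_1,\ldots,\tau z_r$ to $A$ and repeat. Each step increases $\dim_\Q A/A_0$ by $r$, and increases $\td_C(A,e^A)$ by at most $r-1$.

The process stops in (a) by Theorem~\ref{ax}, and in (b) by (SC). In (c) we have $r\le k$, so $r-1\le(1-1/k)r$. An infinite process would give $\sigma(n)\le(1-1/k)n+O(1)$ along an infinite sequence of integers with gaps at most $k$. Since $\sigma$ is nondecreasing, this contradicts $(\mathrm W_k)$.
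\end{proof}

\section{Non-generic zeros of exponential polynomials over $\C$}\label{zeros}

From now on we write $a_i$ for $e_i(a)$, and $\equiv$ for congruence modulo $\Lambda$. The polynomial $p$ is admissible of order $k$.

We begin with two remarks on the special polynomials. For $m\neq0$, the rational functions $\ell_m$ and $\mu_m$ are algebraically independent, because $\mu_m$ is nonconstant and does not involve the first variable occurring in $\ell_m$. A relation between them on $X$ must therefore involve both $x_0$ and $x_k$. So if $p$ is composite, then $m_0m_{k-1}\ne0$. Moreover $q$ is admissible of order $1$, and it can be taken over any field containing the coefficients of $p$. Similarly, $n_0\ne0$ in the definition of a binomial polynomial.

A solution $a$ is \emph{regular} if neither $p(T,a_1,\ldots,a_k)$ nor $p(a_0,\ldots,a_{k-1},T)$ is the zero polynomial. The points $\eb(a)$ of the other solutions lie in a proper closed subset of $X$, where the leading coefficient of $p$ in $x_0$ or in $x_k$ vanishes. If $k=1$, all solutions are regular. Note that only finitely many regular solutions have a given value of $a_1$.

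\subsection{Solutions inside $\Lambda$}

Given a pair $(\Lambda,F)$, we call a solution \emph{internal} if it is regular and $a_0,\ldots,a_{k-1}\in\Lambda$.

\begin{lemma}\label{cosets}
Let $C=\Qa$ for a pair of finite type, and $C=\C_0$ for a pair of functional type. As $a$ ranges over the internal solutions, $a_1,\ldots,a_k$ lie in finitely many cosets of $C^*$.
\end{lemma}

\begin{proof}
The space $\Lambda$ is contained in a finite-dimensional $C$-vector space. So each of $a_1,\ldots,a_k$ is a root of a nonzero polynomial $\sum_j b_jT^j$ of degree at most $\deg p$, with coefficients in a fixed finite-dimensional $C$-vector space $B$.

Choose $g_1,\ldots,g_r\in E(\Lambda)$ such that every element of $E(\Lambda)$ has a positive power in $C^*g_1^{\Z}\cdots g_r^{\Z}$. Take a normal projective variety over $C$ with function field $M=C(B,g_1,\ldots,g_r)$. Consider the finitely many valuations $v$ attached to the components of the divisors of the $g_i$, and extend each of them to $M^{alg}$. If $y\in E(\Lambda)$ has $v(y)=0$ for all these $v$, then a power of $y$ is a function with trivial divisor, so $y\in C^*$.

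It therefore suffices to show that each $v(a_i)$ takes finitely many values. Now $v$ takes at most $\dim_CB$ values on $B\setminus\{0\}$, and $v(a_i)=(v(b_j)-v(b_{j'}))/(j'-j)$ for two nonzero coefficients $b_j,b_{j'}$.
\end{proof}

We denote by $h$ the absolute logarithmic height. We need the following standard facts; see \cite{bg} for the first three.
\begin{itemize}
\item There are finitely many algebraic numbers of bounded degree and height (Northcott).
\item A root of a nonzero polynomial $\sum b_jT^j\in\Qa[T]$ of bounded degree has height $O(1+\max_jh(b_j))$.
\item If $\alpha_1,\ldots,\alpha_r$ are multiplicatively independent algebraic numbers, then $\max_s|n_s|=O(h(\alpha_1^{n_1}\cdots\alpha_r^{n_r}))$ for $n\in\Z^r$.
\item Logarithms of algebraic numbers that are linearly independent over $\Q$ are linearly independent over $\Qa$ (Baker \cite[Theorem 2.1]{baker}).
\end{itemize}

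\begin{prop}\label{internal1}
For a pair of finite type there are only finitely many internal solutions.
\end{prop}

\begin{proof}
Suppose not. Enlarging the pair, we may assume $2\pi i\in\tau\Lambda$. By Lemma~\ref{cosets}, there are an internal solution $b$ and an infinite sequence of distinct internal solutions $a$ such that all the quotients $\gamma_i=a_i/b_i$, $1\le i\le k$, are algebraic. These quotients have bounded degree over a fixed finitely generated field, hence bounded degree over $\Q$.

Let $\lambda_0=2\pi i,\lambda_1,\ldots,\lambda_r$ be a $\Q$-basis of $\{\lambda\in\tau\Lambda:e^\lambda\in\Qa\}$. For $0\le i<k$ write
\begin{equation}\label{coord}
\tau(a_i-b_i)=\sum_{s=0}^r n_{is}\lambda_s,\qquad\text{so that}\qquad
\gamma_{i+1}=\exp\Big(\sum_{s=0}^rn_{is}\lambda_s\Big),
\end{equation}
with $n_{is}\in\Q$. Replacing the $n_{is}$ by their fractional parts turns $\gamma_{i+1}$ into a number of bounded degree and height, and this number determines the fractional parts. Hence the $n_{is}$ have bounded denominators.

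Passing to a subsequence, we may assume that each of the quantities $n_{is}$ and $\gamma_i$ either is constant or has height tending to infinity. By regularity, $\gamma_1$ is not constant. Let $j$ be the largest index with $\gamma_j$ not constant. Then none of $\gamma_1,\ldots,\gamma_j$ is constant. Since $n_{i0}$ has bounded denominator, for each $0\le i<j$ we can choose $s\ge1$ such that $t_i=n_{is}$ is not constant. We have $|t_i|=O(h(\gamma_{i+1}))$, and therefore
\[ h(t_i)=o(h(\gamma_{i+1})). \]

Let $1\le i<j$. The left side of the first equation in \eqref{coord} is $\tau b_i(\gamma_i-1)$. By Baker's theorem, there is a $\Qa$-linear map $\C\to\Qa$ sending the chosen $\lambda_s$ to $1$ and the other basis elements to $0$. Applying it gives $t_i=\beta_i(\gamma_i-1)$ with a fixed $\beta_i\in\Qa$, which must be nonzero. So $h(\gamma_i)=h(t_i)+O(1)$. Thus the heights of
\begin{equation}\label{list}
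t_0,\gamma_1,\ldots,\gamma_j
\end{equation}
tend to infinity, and each is negligible compared with the next.

On the other hand, let $W$ be the set of $(n,g)\in(\Qa)^{r+1}\times(\Qa)^j$ such that
\[ p(T,b_1g_1,\ldots,b_jg_j,a_{j+1},\ldots,a_k) \]
is a nonzero polynomial vanishing at $b_0+\tau^{-1}\sum_s n_s\lambda_s$. Here $a_{j+1},\ldots,a_k$ are constants. Expanding all coefficients in a basis of $\C$ over $\Qa$ shows that $W$ is constructible. By Baker's theorem its projection to $(\Qa)^j$ has finite fibres, so $\dim W\le j$. Hence the $j+1$ numbers \eqref{list} are a zero of a fixed nonzero polynomial $Q$ over $\Qa$.

By the bound on the height of a root, all coefficients of $Q$ with respect to its last variable vanish at $(t_0,\gamma_1,\ldots,\gamma_{j-1})$, from some point of the sequence on. Repeating this argument, we find that $t_0$ is eventually a root of a fixed nonzero polynomial. This is a contradiction.
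\end{proof}

\begin{prop}\label{internal2}
Let $(\Lambda,F)$ be a pair of functional type.
\begin{enumerate}
\item[(a)] If $\tau=1$ and $k\ge2$, all but finitely many internal solutions lie in $\C_0$.
\item[(b)] If $\tau\notin\C_0$ and $p$ has coefficients in $\C_0$, the points $\eb(a)$ with $a$ internal are not Zariski dense in $X$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{cosets}, the internal solutions split into finitely many sets $Z'$ on which each of $a_1,\ldots,a_k$ stays in one coset of $\C_0^*$. On such a set, each of $\tau a_0,\ldots,\tau a_{k-1}$ stays in one additive coset of $\C_0$. If two distinct numbers have their difference and their quotient in $\C_0$, then both lie in $\C_0$. So for $1\le i<k$, either $a_i$ is constant on $Z'$, or $\tau a_i\in\C_0$ for all $a\in Z'$. Taking $i=1$ gives (a).

For (b), suppose that some $\eb(Z')$ is dense in $X$. No coordinate is then constant, so $a_2,\ldots,a_k\in\C_0$ for all $a\in Z'$. Fix $b\in Z'$ and put $w=\tau b$. Let $\phi$ be a field automorphism of $\C$ over $\C_0(e^w)$. It fixes $p$ and $a_1,\ldots,a_k$, and it sends $a_0$ to $\alpha_\phi(a_0)$, where
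\[ \alpha_\phi(x_0)=\frac{\tau x_0-w+\phi(w)}{\phi(\tau)}. \]
By density, applying $\alpha_\phi$ to the first coordinate maps $X$ into itself.

Only finitely many affine maps have this property, since two regular solutions leave finitely many possible values at two distinct points. But $\alpha_\phi$ determines $\phi(\tau)$ and $\phi(w)$, and one of $\tau,w$ is transcendental over $\C_0(e^w)$. Indeed, $\tau$ is if $w\in\C_0$, and otherwise $w$ is, by Theorem~\ref{ax}. So there are infinitely many maps $\alpha_\phi$, a contradiction.
\end{proof}

\subsection{The other non-generic solutions}

By a \emph{monomial curve} we mean a curve
\[ w\mapsto(\alpha_0w^s+\beta_0,\ldots,\alpha_{k-1}w^s+\beta_{k-1},\gamma w^r),\qquad w\in\C^*, \]
with $r,s\in\Z$, $s\ne0$, $\gamma\ne0$ and $(\alpha_0,r)\ne(0,0)$.

\begin{prop}\label{classify}
Let $(\Lambda,F)$ be $k$-strong, and let $p$ have degree $d$ and coefficients in $F$. Let $a$ be a regular solution that is neither internal nor generic over $F$. Then $a$ is a solution, generic over $F$, of an admissible linear polynomial over $F$ of some order $l$, with $1\le l<k$. The linear equation has one of the following forms, with $c\in\Lambda$:
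\begin{enumerate}
\item[(a)] $\ell_m(x)=c$, where $l=k-1$, $m\in\Z^k$ and $\max_i|m_i|\le d$;
\item[(b)] $x_l=x_0+c$, where $l\le k-2$ and $E(c)=1$;
\item[(c)] $x_l=x_0+c$, where $l=k-2$ and $E(c)=r/s\neq1$ for coprime integers with $|r|\le d$ and $1\le s\le d$.
\end{enumerate}
Moreover, the hypersurface $p=0$ contains a monomial curve.
\end{prop}

\begin{proof}
By regularity, $a_k$ is algebraic over $F(a_0,\ldots,a_{k-1})$. Apply $k$-strongness to a basis of the span of $a_0,\ldots,a_{k-1}$ modulo $\Lambda$. This shows:
\begin{itemize}
\item[$(*)$] any of $a_0,\ldots,a_{k-1}$ that are linearly independent modulo $\Lambda$ are algebraically independent over $F$.
\end{itemize}
Let $l$ be least such that $a_l$ is algebraic over $F(a_0,\ldots,a_{l-1})$. Since $a$ is not generic, $l<k$. Put $A=\Lambda+\Q a_0+\cdots+\Q a_{l-1}$. All elements of $E(A)$ are algebraic over $F(a_0,\ldots,a_{l-1})$. So $(*)$ gives in turn $a_l\in A$, $a_{l+1}\in A$, and so on up to $a_{k-1}\in A$. Since $a$ is not internal, $l\ge1$.

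Write $a_l=r_0a_0+\cdots+r_{l-1}a_{l-1}+c$, with $r_i\in\Q$ and $c\in\Lambda$. If $r_0=0$, the same induction started at $a_1$ shows that $a_1,\ldots,a_k$ are algebraic over $F(a_1,\ldots,a_{l-1})$. By regularity so is $a_0$, against the choice of $l$. Hence $r_0\ne0$. The linear equation is therefore admissible, and $a$ is a generic solution of it. Also, $a_1,\ldots,a_l$ are algebraically independent over $F$ and form a basis of $A$ modulo $\Lambda$.

For $i<k$ write $a_i=L_i(a_1,\ldots,a_l)$, with $L_i$ of degree at most $1$ over $F$. By regularity,
\[ G(x_1,\ldots,x_l,T)=p(L_0,\ldots,L_{k-1},T) \]
is a nonzero polynomial, and its degree is at most $d$. Write $sa_{k-1}\equiv n_0a_0+\cdots+n_{l-1}a_{l-1}$, where $s\ge1$ and the integers $s,n_0,\ldots,n_{l-1}$ have no common factor. Then $(a_1,\ldots,a_l,a_k)$ is a zero of
\begin{equation}\label{binom}
T^s-\gamma x_1^{n_0}\cdots x_l^{n_{l-1}}
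\end{equation}
for some $\gamma\in F^*$. The numerator of \eqref{binom} is irreducible, because its exponents have no common factor. The point has transcendence degree $l$ over $F$, so this numerator divides $G$. In particular $s\le d$ and $|n_i|\le d$. If $l=k-1$, this gives (a).

Multiplying $a_l$ by $w^s$ and $a_k$ by $w^{n_{l-1}}$ gives another zero of \eqref{binom}, hence of $G$. Since $L_0$ involves $x_l$, we obtain a monomial curve in $p=0$.

Finally let $l\le k-2$. For a common denominator $N$ of the $r_i$ we have the identity
\[ L_{l+1}^N=E(Nc)\,x_1^{Nr_0}\cdots x_l^{Nr_{l-1}}. \]
Since $r_0\neq 0$, unique factorization forces $(r_0,\ldots,r_{l-1})=(1,0,\ldots,0)$. So $a_l=a_0+c$ and $a_{l+1}=E(c)a_1$. As $a_{l+1}\in A$, the number $E(c)$ is rational, say $r/s'$ in lowest terms. If it equals $1$ we have (b).

Otherwise, $a_{l+2}^{s'}=a_2^r$, where $a_2$ is an $F^*$-multiple of one of $a_1,\ldots,a_l$. Hence $a_{l+2}\notin A$, and so $k=l+2$. Now $s'a_{k-1}=ra_1$, and $a_1\equiv a_0$ if $l=1$. Thus $s'=s$ and $r$ is one of the $n_i$, which gives (c).
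\end{proof}

\begin{thm}\label{nongeneric}
Let $p$ have coefficients in a finitely generated field $K$. Assume (i), (ii) or (iii) of the Main Theorem, or $(\mathrm W_k)$. Let $(\Lambda,F)$ be given by Lemma~\ref{pairs}, of functional type under (ii) or (iii) and of finite type otherwise. Then only finitely many linear equations occur in Proposition~\ref{classify}. Moreover, the points $\eb(a)$, for $a$ a solution not generic over $F$, are not Zariski dense in $X$.
\end{thm}

\begin{proof}
In case (a), fix $m$. The locus of $\eb(a)$ over $F$ is a subvariety of $X$ of dimension $k-1$, on which $(\ell_m,\mu_m)$ takes the constant value $(c,E(c))$.

Suppose that $(\ell_m,\mu_m):X\to\C^2$ is dominant. It is then a submersion on a dense open subset of $X$. The locus is one of the finitely many components of the complement, so there are finitely many $c$. If the map is not dominant, then $p$ is composite, so we are not under (ii), and $c$ is an internal solution of $q$. There are finitely many of these by Proposition~\ref{internal1} or \ref{internal2}(b), applied to the curve $q=0$.

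In cases (b) and (c), fix $l$ and $E(c)$. These determine the locus of $(a_1,\ldots,a_k)$ over $F$. In (b) it is given by $x_{i+l}=x_i$ for $1\le i\le k-l$. In (c) it is given by $sx_{l+1}=rx_1$ and $x_{l+2}^s=x_2^r$. So if we fix one such solution $a$, every possible constant $c'$ satisfies $p(a_l-c',a_1,\ldots,a_k)=0$. By regularity there are finitely many $c'$.

None of the linear equations involves $x_k$, so each defines a proper subset of $X$. The solutions that are not regular also lie in a proper closed subset. The internal solutions are not dense, by Propositions~\ref{internal1} and \ref{internal2}. Under (ii) we use here that $X\cap\C_0^{k+1}$ is not dense in $X$, since $X$ is not defined over $\C_0$.
\end{proof}

\section{Generic solutions}\label{generic}

Fix a strong pair $(\Lambda,F)$. In the next two subsections, a \emph{generic solution} is a solution, generic over $F$, of some admissible polynomial over $F$. Such a number $a$ determines the order $k$, and it determines the polynomial up to a constant factor. We put
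\[ A(a)=\Lambda+\Q a_0+\cdots+\Q a_{k-1}. \]
If $z\in A(a)\setminus\Lambda$, then both $z$ and $E(z)$ are transcendental over $F$.

All spaces below are $\Q$-vector spaces containing $\Lambda$ with finite codimension. Dimensions and direct sums are taken modulo $\Lambda$. Put
\[ F_A=F(A,E(A))^{alg},\qquad \delta(A)=\td_F(F_A)-\dim A. \]
Then $\delta\ge0$ and $\delta(A+B)+\delta(A\cap B)\le\delta(A)+\delta(B)$. We call $A$ \emph{tight} if $\delta(A)=0$. Thus each $A(a)$ is tight, and sums and intersections of tight spaces are tight.

If $A$ is tight, then $(A,F_A)$ is again a strong pair, and its tight spaces are the tight spaces containing $A$. A tight space $A\ne\Lambda$ is \emph{simple} if no tight space lies strictly between $\Lambda$ and $A$.

\subsection{The transcendence degree of a set of solutions}

\begin{lemma}\label{trivial}
Let $B_1,\ldots,B_n$ be spaces of the form $A(b)$, with $b$ a generic solution, and suppose that their sum $B$ is direct. If $a$ is a generic solution and $A(a)\subseteq B$, then $A(a)\subseteq B_j$ for some $j$.
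\end{lemma}

\begin{proof}
Put $F_j=F_{B_j}$, and choose a basis of each $B_j$ modulo $\Lambda$. Since $B$ is tight, the union of these bases is a transcendence basis of $F_B$ over $F$. A partial derivative $D_j$ with respect to an element of the $j$-th basis preserves $F_j$ and kills the other $F_i$.

Write $a_0=\sum_jz_j$ with $z_j\in B_j$. We claim that only one $z_j$ lies outside $\Lambda$. Suppose that $z_1,z_2\notin\Lambda$.

If $a$ has order at least $2$, choose $D_1,D_2$ with $D_jE(z_j)\ne0$. Since $a_1=\prod_jE(z_j)$, we have $D_1D_2a_1\ne0$. But $a_1\in B$, and $D_1D_2$ kills $B$.

If $a$ has order $1$, write $da_1/a_1=g\,da_0$ in the function field $F(a_0,a_1)$. Choose $D_1,D_2$ with $D_jz_j\ne0$. Then
\[ g=\frac{D_jE(z_j)}{E(z_j)\,D_jz_j}\in F_j\qquad(j=1,2), \]
so $g\in F_1\cap F_2=F$. Hence $da_1/a_1$ is exact. This is impossible, because it has a nonzero residue at each zero of $a_1$.

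So $a_0\in B_j$ for some $j$. If $a_i\in B_j$ and $a_{i+1}\in A(a)$, then $a_{i+1}\in F_j\cap B=B_j$. The lemma follows by induction.
\end{proof}

\begin{lemma}\label{simple}
Let $a$ be a generic solution of $p$. If $p$ is not composite, then $A(a)$ is simple. If $p$ is composite, then $u(a)$ is a generic solution of order $1$, and $A(u(a))$ is the only tight space strictly between $\Lambda$ and $A(a)$.
\end{lemma}

\begin{proof}
Let $U$ be tight with $\Lambda\subsetneq U\subsetneq A(a)$. Put $R=\{m\in\Z^k:\ell_m(\eb(a))\in U\}$. Since $\td_F(U)=\dim U$, all elements of $E(U)$ are algebraic over $F(U)$.

Suppose that some nonzero $m\in R$ has $m_{k-1}=0$. Then $\mu_m$ is a rational function of $x_0,\ldots,x_{k-1}$, and it is algebraic over the field generated by $F$ and the $\ell_n$ with $n\in R$. It is therefore killed by $\sum_i v_i\,\partial/\partial x_i$ for every $v\in\Q^k$ orthogonal to $R$. That is,
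\[ \sum_{i=0}^{k-2}\frac{m_iv_{i+1}}{x_{i+1}}=0. \]
Hence $a_{i+1}\in U$ whenever $m_i\ne0$.

Choose such an $m$ whose first nonzero entry $m_i$ has $i$ as small as possible. Applying what we have just proved repeatedly gives $a_{i+1},\ldots,a_{k-1}\in U$, and then $a_i\in U$. By the minimality of $i$, we have $U=\Lambda+\Q a_i+\cdots+\Q a_{k-1}$. So $a_k$ is algebraic over $F(a_i,\ldots,a_{k-1})$. This forces $i=0$, contradicting $U\ne A(a)$.

It follows that $R$ has rank $1$. A line $\Lambda+\Q\ell_m(\eb(a))$ is tight exactly when $\ell_m$ and $\mu_m$ are algebraically dependent on $X$, and $\ell_m(\eb(a))$ is then a generic solution of order $1$. Two distinct tight lines would have a tight sum of dimension $2$. That sum would have to be $A(a)$, contradicting Lemma~\ref{trivial}.
\end{proof}

\begin{thm}\label{rank}
Let $S$ be a finite set of generic solutions, of possibly different polynomials and orders. Let $\mathcal A$ be the set consisting of the spaces $A(a)$ for $a\in S$, and of the spaces $A(u(a))$ for those $a\in S$ whose polynomial is composite. Then
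\[
\td_F(\eb(a):a\in S)=\sum_{\substack{A\in\mathcal A\\ A\text{ simple}}}\dim A
+\sum_{\substack{A\in\mathcal A\\ A\text{ not simple}}}(\dim A-1).
\]
\end{thm}

\begin{proof}
The left side is the dimension of the tight space $\sum_{A\in\mathcal A}A$.

We first show that distinct simple spaces $B_1,\ldots,B_n$ of the form $A(b)$ have a direct sum. Assume this for $B_1,\ldots,B_{n-1}$. The tight space $B_n\cap\sum_{j<n}B_j$ is either $\Lambda$ or $B_n$. In the second case Lemma~\ref{trivial} gives $B_n\subseteq B_j$ for some $j<n$. Then $B_n=B_j$, which is excluded.

Let $\Lambda_1$ be the sum of the simple members of $\mathcal A$. Its dimension is the first sum in the statement.

Let $A=A(a)\in\mathcal A$ be not simple, of dimension $k$. By Lemma~\ref{trivial}, $A\not\subseteq\Lambda_1$. So $A\cap\Lambda_1=A(u(a))$ by Lemma~\ref{simple}. Thus $A+\Lambda_1$ is the direct sum of $A$ and the simple members other than $A(u(a))$. By Lemmas~\ref{trivial} and \ref{simple}, it contains no other non-simple member of $\mathcal A$. Hence distinct non-simple $A$ give distinct spaces $A+\Lambda_1$.

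Now work over the strong pair $(\Lambda_1,F_{\Lambda_1})$. The space $A+\Lambda_1$ is tight of dimension $k-1$. So $a$ is a generic solution of the admissible polynomial $\ell_m(x)-u(a)$, of order $k-1$, and its space is $A+\Lambda_1$. This space is simple. Indeed, a tight space $B$ between $\Lambda_1$ and $A+\Lambda_1$ equals $(B\cap A)+\Lambda_1$, and $B\cap A$ is either $A(u(a))$ or $A$.

By the first step, applied over the new pair, the spaces $A+\Lambda_1$ have a direct sum modulo $\Lambda_1$. This gives the second sum.
\end{proof}

By Proposition~\ref{classify}, a regular solution that is not generic either has $\eb(a)\in F^{k+1}$ or is a generic solution of a linear equation of lower order. So Theorem~\ref{rank} in fact gives the transcendence degree over $F$ of every finite set of regular solutions.

\subsection{Solutions with the same span}

\begin{prop}\label{same}
Let $a$ be a generic solution of $p$, of order $k$. Let $b$ be a generic solution with $A(b)=A(a)$.
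\begin{enumerate}
\item[(a)] If $b$ is also a solution of $p$, and $K\subseteq F$ contains the coefficients of $p$, then $K(\eb(a))^{alg}=K(\eb(b))^{alg}$.
\item[(b)] If $k\ge2$ and $p$ is not binomial, then $b\equiv a$.
\item[(c)] At most $\max(k,2)$ such numbers $b$ are solutions of $p$. If one of these differs from $a$, then $p$ is among the exceptions in part (3) of the Main Theorem.
\end{enumerate}
\end{prop}

\begin{proof}
Put $A=A(a)$, and note that $b$ has order $\dim A=k$. Let
\[ V=\{(x_0,\ldots,x_{k-1};x_1,\ldots,x_k):x\in X\}\subseteq G_k. \]
A nonsingular integer matrix $M$ defines an isogeny $[M]$ of $G_k$. It acts linearly on the first factor and by monomials on the second. Both projections of $[M]V$ are generically finite. A connected algebraic subgroup of $G_k$ is the product of a vector space and a torus, so $[M]V$ has finite stabilizer.

For (a), write $N(b_0,\ldots,b_{k-1})=M(a_0,\ldots,a_{k-1})+c$, with $N\ge1$, $M$ as above and $c\in\Lambda^k$. By genericity, translation by $(c,E(c))$ maps $[M]V$ onto $[N]V$. The translations with this property form a finite set defined over $K$. So $(c,E(c))$ is algebraic over $K$, and (a) follows.

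For (c) we need an observation on degrees. Suppose that $b$ is a solution of $p$, that
\[ F(a_1,\ldots,a_{k-1})=F(b_1,\ldots,b_{k-1})=:F', \]
and that $b_{k-1}\equiv\rho a_{k-1}$ with $\rho\in\Q^*$. Then
\begin{equation}\label{sign}
\rho=\pm1.
\end{equation}
To see this, put $\deg g=[F'(a_0,a_k,b_k):F'(g)]$. We have $F'(a_0)=F(A)=F'(b_0)$, so $\deg a_0=\deg b_0$. Also $\deg b_k=|\rho|\deg a_k$. But both $\deg a_k/\deg a_0$ and $\deg b_k/\deg b_0$ are equal to $\deg_{x_0}p/\deg_{x_k}p$. This proves \eqref{sign}.

\smallskip
\noindent\textbf{Case 1: $k=1$.} If $b$ is a solution of $p$, then $b\equiv\pm a$ by \eqref{sign}. If two such solutions $b,b'$ are congruent, then $(b'-b,E(b'-b))$ lies in the finite stabilizer of $V$, so $b=b'$. This proves (c).

\smallskip
\noindent\textbf{Case 2: $k\ge2$.} Let $P$ be the set of nonzero classes $z\in A/\Lambda$ such that $E(z)$ is an $F^*$-multiple of an element of $A$. This condition does not depend on the representative. The set $P$ contains the classes of $a_0,\ldots,a_{k-2}$ and those of $b_0,\ldots,b_{k-2}$.

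Let $z\in P$ and write $Nz\equiv\ell_m(\eb(a))$. Then $E(z)\in F^*L(\eb(a))$ for some $L=\ell_n+\beta$ with $\beta\in\Lambda$, and a relation $L^N=\gamma\mu_m$ holds on $X$.

If $m_{k-1}=0$, this relation is an identity in $x_0,\ldots,x_{k-1}$. Unique factorization then gives $z\equiv a_i$ for some $i\le k-2$.

If $m_{k-1}\ne0$, then $p$ is binomial and $L$ involves $x_0$. There is at most one such class, which we call $z_*$. Indeed, eliminating $x_k$ between the relations for two such classes $z,z'$ gives an identity in $x_0,\ldots,x_{k-1}$. By unique factorization $L'$ is proportional to $L$. So $E(z-z')\in F$, and $z\equiv z'$. In particular $|P|\le k$.

Define a partial map $\nu$ on $P$ by setting $\nu(z)=z'$ when $E(z)$ is an $F^*$-multiple of some representative of $z'$. This determines $z'$ up to a rational factor, and distinct elements of $P$ are not proportional, so $\nu$ is well defined. We have
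\[ a_0\overset{\nu}{\longmapsto}a_1\overset{\nu}{\longmapsto}\cdots\overset{\nu}{\longmapsto}a_{k-2}, \]
and likewise for $b$. The only possible value of $\nu(a_{k-2})$ is $z_*$. The only possible values of $\nu(z_*)$ are $a_0$ and $z_*$. If $p$ is not binomial, the displayed path is all of $(P,\nu)$, so it coincides with the path of $b$. This proves (b).

From now on let $b$ be a solution of $p$. We show that $b\equiv a$ implies $b=a$. Put $c=b-a$ and $\rho=E(c)$. Then $b_1=\rho a_1$ lies in $A$, so $\rho\in\Q^*$. If $k\ge3$, then $b_1\in P$, which forces $\rho=1$. If $k=2$, then $\rho=\pm1$ by \eqref{sign}. Hence $X$ is stable under one of the maps
\[ x\mapsto(x_0+c,x_1,\ldots,x_k),\qquad (x_0,x_1,x_2)\mapsto(x_0+c,-x_1,x_2^{-1}). \]
In both cases $X$ is stable under translation of $x_0$ by $2c$. Since $p$ depends on $x_0$, we get $c=0$.

The same argument applies to any two solutions of $p$ with span $A$. So $b$ is determined by its class in $P$, and there are at most $k$ possibilities. Together with (b), this proves (c) for $k=2$.

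Suppose now that $k\ge3$ and $b\ne a$. Extend the $F$-isomorphism $\eb(a)\mapsto\eb(b)$ to an automorphism $\phi$ of $F_A$. It preserves $A$, and $\phi(E(z))/E(\phi(z))$ is a root of unity for each $z\in A$. So $\phi$ induces an automorphism of $(P,\nu)$, and it moves the class of $a_0$.

If $\nu$ is not a cycle of length $k$, then $(P,\nu)$ is a directed path with at least two vertices, possibly ending in a loop, together with at most one further vertex. Such a graph has no nontrivial automorphism. Hence $\nu$ is a $k$-cycle. This means that $z_*\equiv\rho a_{k-1}$ and
\begin{equation}\label{cycle}
E(\rho a_{k-1})=\gamma(a_0+\beta)
\end{equation}
for some $\rho\in\Q^*$, $\beta\in\Lambda$ and $\gamma\in F^*$. Writing $\rho=r/s$ in lowest terms, we see that $X$ is given by $x_k^r=\gamma^s(x_0+\beta)^s$. This proves (c) for $k=3,4$.

Finally let $k\ge5$. Each class $\nu(z)$ has exactly one representative in $F^*E(z)$. In cyclic order these representatives are
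\[ v_0=a_0+\beta,\quad v_i=a_i\ \ (1\le i\le k-2),\quad v_{k-1}=\rho a_{k-1}. \]
So $\phi(v_i)=v_{i+j}$ for some $0<j<k$, with indices modulo $k$. The numbers $\kappa_i=v_{i+1}/E(v_i)$ are
\[ (\kappa_0,\ldots,\kappa_{k-1})=(E(-\beta),\underbrace{1,\ldots,1}_{k-3},\rho,\gamma^{-1}). \]
The same computation with $b$ in place of $a$ gives $\kappa_{i+j}=\kappa_i$ for $0\le i\le k-2$. Comparing the products over all $i$ gives it for $i=k-1$ as well.

Thus the sequence has period $\gcd(j,k)$. This is a proper divisor of $k$, so it is at most $k-3$. Hence all the $\kappa_i$ are equal to $1$. Equation \eqref{cycle} now reads $a_k=a_0+\beta$, with $E(\beta)=1$.
\end{proof}

\subsection{The general function $f(z)=p(z,e_1(z),\ldots,e_k(z))$}

\begin{proof}[Proof of the Main Theorem]
Take the strong pair $(\Lambda,F)$ of Theorem~\ref{nongeneric}. Let $Y$ be the Zariski closure in $X$ of the points $\eb(a)$, for $a$ a solution not generic over $F$. Part (1) follows from that theorem and Corollary~\ref{dense}.

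Let $a,b\in Z$. If $A(a)=A(b)$, then $K(\eb(a))^{alg}=K(\eb(b))^{alg}$ by Proposition~\ref{same}(a). If $A(a)\ne A(b)$, then $\td_F(\eb(a),\eb(b))>k$ by Theorem~\ref{rank}, so the two fields differ. Part (3) is therefore Proposition~\ref{same}(c).

It also follows that $n(S)$ is the number of spaces $A(a)$ with $a\in S$. In the composite case, the same argument for $q$ shows that $n'(S)$ is the number of spaces $A(u(a))$. Theorem~\ref{rank} and Lemma~\ref{simple} now give the formula in (2) over $F$. Hence the inequality $\ge$ holds over $K$.

The inequality $\le$ is clear if $p$ is not composite. If $p$ is composite, the numbers $u(a)$ contribute at most $n'(S)$. Each field $K(\eb(a))^{alg}$ then contributes at most $k-1$ more.
\end{proof}

\begin{cor}\label{finite}
Let $p$ be admissible of order $k\ge2$, with coefficients in a finitely generated field $K$. Suppose that the hypersurface $p=0$ contains no monomial curve.
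\begin{enumerate}
\item[(a)] (SC) After discarding finitely many solutions $a$, the numbers $e_i(a)$, $0\le i<k$, taken over all the remaining solutions, are algebraically independent over $K$.
\item[(b)] If $\tau=1$, the same holds unconditionally for the solutions outside $\C_0$.
\item[(c)] (SC) Let $\tau=1$. Let $p$ range over all such polynomials with algebraic coefficients, of all orders $k\geq2$ and up to constant factors. Let $a$ range over the nonzero solutions of $p$. Then all the numbers $e_i(a)$, $0\le i<k$, are algebraically independent over $\Q$.
\end{enumerate}
\end{cor}

\begin{proof}
Every solution is regular. Otherwise the hypersurface contains a line through $\eb(a)$ parallel to the first or the last axis, and this gives a monomial curve.

Next, $p$ is neither binomial nor composite. In either case $X$ would be a component of a hypersurface invariant under an action of $\C^*$, so $X$ itself would be invariant.
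\begin{itemize}
\item For $(\ell_n+\beta)^N=\gamma\mu_m$, let $w$ multiply $x_k$ by $w^N$, and change $x_0$ so that $\ell_n+\beta$ is multiplied by $w^{m_{k-1}}$.
\item For $q(\ell_m,\mu_m)=0$, let $w$ multiply $x_{k-1}$ by $w^{m_{k-1}}$ and $x_k$ by $w^{-m_{k-2}}$, and change $x_0$ so that $\ell_m$ is preserved.
\end{itemize}
The other coordinates are left fixed. The orbits in $X$ are monomial curves, which is excluded.

By Proposition~\ref{classify}, for a strong pair with $K\subseteq F$, every solution is internal or generic over $F$. By Proposition~\ref{same}(b), two generic solutions with the same span are congruent. If both are solutions of $p$ they are then equal, as shown in the proof of that proposition. So Theorem~\ref{rank} shows that the generic solutions are mutually independent. Parts (a) and (b) follow from Propositions~\ref{internal1} and \ref{internal2}(a).

For (c), use the pair $(0,\Qa)$, which is strong by (SC). Only $0$ can be internal, and congruence is now equality. So Proposition~\ref{same}(b) and Theorem~\ref{rank} apply to all the polynomials at once.
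\end{proof}

\subsection{The function $f(z)=p(z,e_k(z))$}

For $k=2$, the transcendence degree of the set of zeros of this function is asked for in \cite[Section 4.1]{dft}.

\begin{cor}
Let $\tau=1$ and $k\ge2$. Let $p(x,y)$ be irreducible over $\C$ and depend on both variables, with coefficients in a finitely generated field $K$. Suppose that no relation $y^s=\gamma(x+\beta)^r$, with nonzero integers $r,s$, holds on the curve $p=0$. Assume either (SC), or that $p$ is not a constant multiple of a polynomial over $\C_0$.

Then, after discarding finitely many of the infinitely many zeros $a$ of $p(z,e_k(z))$, all the numbers $e_i(a)$, $0\le i<k$, are algebraically independent over $K$.
\end{cor}

\begin{proof}
On a monomial curve in $p(x_0,x_k)=0$, at least one of $x_0,x_k$ is nonconstant. Since $p$ is irreducible and depends on both variables, both are nonconstant. This gives a relation of the excluded form. So Corollary~\ref{finite} applies. In the second case, the curve $p=0$ has only finitely many points over $\C_0$, so only finitely many zeros lie in $\C_0$.
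\end{proof}

For example, this applies to $e_k(z)=z^2+c$ for every $k\ge2$: unconditionally if $c\notin\C_0$, and under (SC) if $c\ne0$.

\subsection{The function $f(z)=e_k(z)-z$}

This function is among the exceptions in the Main Theorem. Nevertheless, the only relations between its zeros are the equalities that come from the cycles.

\begin{thm}\label{periodic}
If $\tau\notin\C_0$, the set of periodic points of $z\mapsto e^{\tau z}$, of all periods, is algebraically independent over $\C_0(\tau)$. Under (SC), the set of periodic points of $z\mapsto e^z$ is algebraically independent over $\Q$.
\end{thm}

\begin{proof}
We first find a strong pair such that $\Lambda$ contains no cycle of $E$. In the second case we take $(0,\Qa)$. In the first case we take
\[ \Lambda=\tau^{-1}\C_0+\Q,\qquad F=\C_0(\tau,e^\tau)^{alg}. \]
This pair is strong by Theorem~\ref{ax}, applied to $\tau,\tau z_1,\ldots,\tau z_r$. Suppose that $z=w/\tau+t$, with $w\in\C_0$ and $t\in\Q$, has $E(z)=e^we^{t\tau}\in\Lambda$. Then $t=0$, because $e^\tau$ is transcendental over $\C_0(\tau)$. So each point of a cycle in $\Lambda$ would lie in both $\tau^{-1}\C_0$ and $\C_0^*$, which is impossible.

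Let $S$ be a finite union of cycles, so that $E$ permutes $S$. As in $(*)$, elements of $S$ that are linearly independent modulo $\Lambda$ are algebraically independent over $F$. In particular $S\cap F\subseteq\Lambda$. Since $E(\Lambda)\subseteq F$, a point of $S\cap\Lambda$ would have its whole cycle in $\Lambda$. So $S\cap\Lambda=\emptyset$.

Choose a basis $z_1,\ldots,z_n\in S$ of the span of $S$ modulo $\Lambda$. Every element of $S=E(S)$ is algebraic over $F(E(z_1),\ldots,E(z_n))$. Hence the $E(z_j)$ are algebraically independent over $F$, and they form a second basis.

For $z\in S$, the number $E(z)$ is a polynomial of degree $1$ in the $E(z_j)$. Some power of it is also a constant multiple of a monomial in the $E(z_j)$, with exponents given by the coordinates of $z$. By unique factorization, $z\equiv z_j$ for some $j$. Then $E(z)/E(z_j)\in F$.

Both $E(z)$ and $E(z_j)$ lie in $S$, so each is congruent to one of $z_1,\ldots,z_n$. Since these are algebraically independent over $F$, the quotient must be $1$. As $E$ is injective on $S$, we get $z=z_j$. Thus $S=\{z_1,\ldots,z_n\}$, and $S$ is algebraically independent over $F$.
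\end{proof}

\end{document}
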